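\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}

\title[Optimal Edge Weightings of Hypergraphs]
{Vertex-Coloring Edge Weightings of Hypergraphs: Exact Bounds and a Brooks-Type Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge weighting of a hypergraph is vertex-coloring if the weighted degree is not constant on any edge. Consider the hypergraphs with edge sizes between $s$ and $r$ in which no edge consists of twins. We prove that the weights $1,2,\ldots,2+\lfloor 2(r-1)/s\rfloor$ always allow a vertex-coloring weighting, and that this is optimal for all $r\ge s\ge 2$. The upper bound also holds for lists of positive reals. Further, for every $r\ge 3$ we characterize the hypergraphs with edges of size at most $r$ which require the weight $r+1$. This answers a question of Kalkowski, Karo\'nski and Pfender.
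\end{abstract}

\maketitle

\section{Introduction and Notation}

A weighting $\rho$ of the edges of a graph gives each vertex $v$ the color $\rho(v):=\sum_{e\ni v}\rho(e)$. How many different weights does it take to make this coloring proper? Karo\'nski, {\L}uczak and Thomason~\cite{KLT} conjectured that $1$, $2$ and $3$ are enough unless the graph has an isolated edge. This 1-2-3-Conjecture was proved by Keusch~\cite{Ke}.

In a hypergraph, we call $\rho$ {\em vertex-coloring} if no edge is monochromatic. Vertices lying in exactly the same edges are {\em twins}, and they always get the same color. We therefore consider only {\em nice} hypergraphs, by which we mean those in which no edge consists of pairwise twins. Kalkowski, Karo\'nski and Pfender found that the answer now depends on the size of the edges.

\begin{theorem}\label{KKP}\cite{KKP}
Every nice hypergraph with edges of size at most $r$ has a vertex-coloring weighting from $\{1,2,\ldots,\max\{5,r+1\}\}$.
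\end{theorem}

They also gave a hypergraph $H_r$ which needs the weight $r+1$, the dual of the incidence graph of $K_{r+1}$. It consists of $r+1$ disjoint edges of size $r$, and a perfect matching of $2$-edges with one edge between any two of them. They suggested that there may be no other example.

\begin{question}\label{Q}\cite{KKP}
For $r\ge 3$, is $H_r$ the only obstacle to weighting a nice hypergraph with edges of size at most $r$ from $\{1,2,\ldots,r\}$?
\end{question}

Small edges are essential in $H_r$, and Bennett, Dudek, Frieze and Helenius~\cite{BDFH} conjectured that three weights suffice for all nice uniform hypergraphs. The tool to settle this came from Wu and Yang, who recently proved a conjecture of Saxton~\cite{S} on permanents. Combined with Alon's Combinatorial Nullstellensatz~\cite{A}, their result reads as follows.

\begin{theorem}\label{WY}\cite[Theorem 1.2 and Proposition 1.4]{WY}
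Let $L_1,\ldots,L_m$ be real linear forms in $x_1,\ldots,x_n$, let $b_1,\ldots,b_m$ be reals, and let $A_j$ be a set of $c_j+1\ge 1$ reals for $1\le j\le n$. Suppose that for every nonempty $I\subseteq\{1,\ldots,m\}$, the sum of the $c_j$ over all variables occurring in some $L_i$ with $i\in I$ is at least $2|I|-1$. Then there are $x_j\in A_j$ with $L_i(x)\ne b_i$ for all $i$.
\end{theorem}

From this, A.~Koutsoutis and J.~Koutsoutis derived the best upper bound known so far. It implies both Theorem~\ref{KKP} and the conjecture from~\cite{BDFH}.

\begin{theorem}\label{KK}\cite[Theorem 3.3]{KK}
Let $H$ be a nice hypergraph with edges of size at least $s\ge 2$. If every edge $f$ has a list of $1+\lceil 2|f|/s\rceil$ positive reals, then $H$ has a vertex-coloring weighting from the lists.
\end{theorem}

For $r\ge s\ge 2$, let $\kappa(r,s)$ be the least $k$ such that every nice hypergraph with all edge sizes between $s$ and $r$ has a vertex-coloring weighting from $\{1,\ldots,k\}$. Theorem~\ref{KK} and the examples in~\cite{KKP,BDFH} give the two extreme values $\kappa(r,2)=r+1$ and $\kappa(r,r)=3$. In this paper we show that
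\[
\kappa(r,s)=2+\left\lfloor\frac{2(r-1)}{s}\right\rfloor\qquad\text{for all } r\ge s\ge 2,
\]
and we give a complete answer to Question~\ref{Q}.

All hypergraphs are finite, their edges have size at least $2$, and multiple edges are allowed. A {\em matching} is a set of pairwise disjoint edges. An edge $f$ {\em splits} a vertex set $S$ if it contains some but not all vertices of $S$. We write $N(S)$ for the set of edges splitting $S$, and $N(\cS)=\bigcup_{S\in\cS}N(S)$ for a family $\cS$. Thus, a hypergraph is nice if and only if $N(e)\neq\emptyset$ for every edge $e$. Whether $S$ is monochromatic depends only on the weights on $N(S)$, and when all but one of these are fixed, at most one value of the last one makes $S$ monochromatic. An edge is {\em balanced} if all its vertices have the same degree.

Section~\ref{lower} contains the lower bound on $\kappa(r,s)$, and a family of tree-like obstructions which shows that the answer to Question~\ref{Q} is negative for every $r\ge3$. In Section~\ref{upper} we prove the matching upper bound, in a list version which sharpens Theorem~\ref{KK}. In Section~\ref{extremal} we show that our obstructions are the only ones, so that $r$ weights suffice in all other cases. Both upper bounds use Theorem~\ref{WY}.

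\section{Lower Bounds}\label{lower}

In $H_r$, the small edges force distinct weights on more large edges than there are weights. We will use only as many large edges as there are weights. Then their sum is forced, and one more edge can forbid this sum. For two weights, this device appears in the hyperplane covers of Linial and Radhakrishnan~\cite{LR}. As in~\cite{BDFH}, we enlarge edges by adding twins.

\begin{proposition}\label{low}
For $r\ge s\ge 2$, there is a nice hypergraph with all edges of size $s$ or $r$ which has no vertex-coloring weighting from $\{1,\ldots,k\}$, where $k=1+\lfloor 2(r-1)/s\rfloor$.
\end{proposition}

\begin{proof}
Note that $k\ge 2$. Orient $K_k$ so that in- and outdegree differ by at most one at every vertex. For every arc $ij$, take an edge $e_{ij}$ of $s$ new vertices, and give $\lceil s/2\rceil$ of them to $i$ and the others to $j$. Let $z$ be another vertex, and let the edge $f_i$ consist of $z$ and the vertices given to $i$. Then $|f_i|\le 1+\lceil (k-1)s/2\rceil\le r$, and we fill up $f_i$ to size $r$ with vertices of degree $1$. Take $s$ disjoint copies of this hypergraph, and add an edge $e_0$ consisting of the $s$ copies of $z$. The result is nice, as $f_i$ splits $e_{ij}$ and $e_0$, and $e_0$ splits $f_i$.

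Consider a weighting from $\{1,\ldots,k\}$. If no edge $e_{ij}$ is monochromatic, then $f_1,\ldots,f_k$ have distinct weights in each copy. But then all vertices of $e_0$ have the color $\rho(e_0)+\binom{k+1}{2}$.
\end{proof}

For $s=2$ and $r\ge 3$ we have $k=r$. This hypergraph has no three disjoint edges of size $r$, so it does not contain $H_r$, and it already answers Question~\ref{Q}. We now describe a common generalization of the two examples.

Let $r\ge 3$ and $T=\binom{r+1}2$, and let $M$ be a matching in $H$. A {\em brick} is a set $B$ of $r$ or $r+1$ edges with the following properties.
\begin{itemize}
\item Every $f\in B$ has size $r$ and meets $r$ edges of $M$.
\item Any two $f,g\in B$ have a {\em link}, that is, an edge $\{u,v\}\in M$ with $u\in f$ and $v\in g$ which meets no other member of $B$.
\item If $|B|=r$, then the members of $B$ have a common vertex, the {\em hub}.
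\end{itemize}
The edges of $M$ met by $B$ are its links and, if $|B|=r$, the edge containing its hub. A nonempty matching $M$ is an {\em $r$-obstruction} if all its edges are balanced, and $N(M)$ can be partitioned into bricks so that the bipartite graph between $M$ and the bricks, in which every brick is joined to the edges it meets, is a tree.

The $2$-edges of $H_r$ form an $r$-obstruction with one brick, and those of the example above form one with two bricks. One gets arbitrarily large obstructions, for instance, by gluing copies of these two hypergraphs along $2$-edges in a tree-like way.

Given a weighting $\rho$ from $\{1,\ldots,r\}$, we say that a brick $B$ meeting $e\in M$ is {\em neutral} at $e$ if
\[
\sum_{f\in B:\ v\in f}\Big(\rho(f)-\frac{r+1}2\Big)
\]
is the same for all $v\in e$. At the link of $f$ and $g$ this means $\rho(f)=\rho(g)$, and at the edge containing the hub it means $\sum_{f\in B}\rho(f)=T$. Hence every brick is neutral somewhere. A neutral brick contributes to the color differences in $e$ just what it would contribute if all weights were $\frac{r+1}2$. Consequently,
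\begin{equation}\label{neutral}
\parbox{0.8\textwidth}{if $N(e)$ is covered by disjoint bricks which are neutral at $e$, then $e$ is monochromatic if and only if it is balanced.}
\end{equation}

\begin{lemma}\label{force}
Suppose that some disjoint bricks and the edges of $M$ they meet form a tree, rooted at an edge of $M$. Let $\rho$ be a weighting from $\{1,\ldots,r\}$. If every $e\in M$ in the tree other than the root is balanced, is not monochromatic, and is split only by members of these bricks, then every one of the bricks is neutral at its parent.
\end{lemma}

\begin{proof}
Otherwise, take a brick farthest from the root which is not neutral at its parent. It is neutral at one of its children $e$, and so are all other bricks meeting $e$. By~\eqref{neutral}, $e$ is monochromatic, a contradiction.
\end{proof}

If we apply Lemma~\ref{force} to a whole obstruction, and then~\eqref{neutral} to the root, we obtain the following.

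\begin{proposition}\label{obs}
A hypergraph with an $r$-obstruction has no vertex-coloring weighting from $\{1,\ldots,r\}$.
\end{proposition}

\section{Upper Bounds}\label{upper}

Our first main result shows that Proposition~\ref{low} is sharp.

\begin{theorem}\label{main}
Let $H$ be a nice hypergraph with edges of size at least $s\ge2$. If every edge $f$ has a list of $2+\lfloor 2(|f|-1)/s\rfloor$ positive reals, then $H$ has a vertex-coloring weighting from the lists. Consequently, $\kappa(r,s)=2+\lfloor 2(r-1)/s\rfloor$ for all $r\ge s\ge 2$.
\end{theorem}

The list of $f$ is shorter by one than in Theorem~\ref{KK} when $s$ divides $2|f|-1$, and has the same length otherwise. For example, edge sizes between $3$ and $5$ call for exactly four weights, where Theorems~\ref{KKP} and~\ref{KK} give six and five.

Suppose that every edge $f$ has a list of $c_f+1$ reals, and write $c(U)=\sum_{f\in U}c_f$. A family $\cS$ of vertex sets is {\em feasible} if some weighting from the lists leaves no member of $\cS$ monochromatic. It is {\em critical} if it is not feasible, but all proper subfamilies are. The next lemma is essentially \cite[Lemmas 3.1 and 3.2]{KK}, which in turn use ideas of Anholcer et al.~\cite{ABG}. We include the short proof.

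\begin{lemma}\label{crit}
Let $\cS$ be critical.
\begin{enumerate}
\item[(i)] Every $f\in N(\cS)$ splits at least $c_f+1$ members of $\cS$.
\item[(ii)] $c(N(\cS))<2|\cS|$.
\item[(iii)] If $\cS$ consists of edges, and $c_f\ge 2$ for all $f$, then $\cS$ is a matching.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a weighting which works for the members not split by $f$. Each of the other members forbids at most one value of $\rho(f)$, and together they must forbid the whole list.

Let $D(\cS')=2|\cS'|-c(N(\cS'))$ for $\cS'\subseteq\cS$. We claim that $D$ attains its maximum only at $\cS$. Suppose it does so at $\cS'\ne\cS$, and fix weights on $N(\cS')$ which work for $\cS'$. For every $S\in\cS\setminus\cS'$ pick $u\in S$, and consider the linear form $L_S=\sum_{v\in S}(\rho(v)-\rho(u))$ in the edge weights. Its variables are exactly the weights on $N(S)$, and it vanishes if $S$ is monochromatic. By maximality, $c(N(\cT)\setminus N(\cS'))\ge 2|\cT|$ for all $\cT\subseteq \cS\setminus\cS'$. By Theorem~\ref{WY}, we can choose the remaining weights so that no $L_S$ vanishes. Thus $\cS$ is feasible, and this contradiction proves the claim. In particular $D(\cS)>D(\emptyset)=0$, which is (ii).

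For (iii), note that no member of a critical family contains another. Let $\cS'$ consist of the members which are disjoint from all others. Then $\cS\setminus\cS'\subseteq N(\cS)\setminus N(\cS')$, so $D(\cS')\ge D(\cS)$, and $\cS'=\cS$.
\end{proof}

Theorem~\ref{KK} comes from parts (ii) and (iii). To reach the optimal bound, we play (i) against (ii). The difficulty is that an edge may be split by many others, in which case (i) says little. We therefore replace each edge by a subset which is split by few edges. The subsets are found by moving a fractional assignment onto a forest, a rounding step familiar from scheduling~\cite{LST}.

\begin{proof}[Proof of Theorem~\ref{main}]
Here $c_f=1+\lfloor 2(|f|-1)/s\rfloor$, so $c_f\ge 2$ and $sc_f\ge 2|f|-1$. We first note that
\begin{equation}\label{arith}
2|f|+2\lfloor |f|/s\rfloor\le (s+1)c_f .
\end{equation}
This is clear if $2|f|\le sc_f$. Otherwise $2|f|=sc_f+1$, so $c_f$ is odd. The even integer $2\lfloor |f|/s\rfloor\le c_f+1/s$ is then at most $c_f-1$, and~\eqref{arith} follows again.

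Suppose that $E(H)$ is not feasible, and let $M\subseteq E(H)$ be critical. By Lemma~\ref{crit}, $M$ is a matching. Every vertex $u$ of an edge $e\in M$ lies in some edge of $N(e)$. Indeed, otherwise take $f\in N(e)$ and $v\in e\cap f$. As the lists are positive, $\rho(v)>\rho(u)$ for every weighting, so $e$ could not belong to a critical family.

For every $e\in M$ and $u\in e$, choose an edge of $N(e)$ containing $u$, and call it the {\em owner} of $u$. Let $a_f$ be the number of vertices owned by $f$. Let $R(e)$ be the set of edges in $N(e)$ which contain a vertex of $e$ that they do not own. Since $M$ is a matching,
\begin{equation}\label{R}
|\{e\in M: f\in R(e)\}|\le |f|-a_f .
\end{equation}

Consider the nonnegative functions $\varphi$ on $M\times N(M)$ such that $\varphi(e,f)=0$ unless $f$ owns a vertex of $e$, and
\[
\sum_f\varphi(e,f)=|e|\quad\text{for all }e,\qquad\qquad \sum_e\varphi(e,f)=a_f\quad\text{for all }f.
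\]
The number of vertices of $e$ owned by $f$ is such a function. Choose one with minimal support, and view the support as a bipartite graph $F$. Then $F$ is a forest, as on a cycle we could alternately raise and lower $\varphi$ until some value becomes $0$. Let $J(e)$ be the neighborhood of $e\in M$ in $F$, and let $q_e=|J(e)|\ge 1$.

Next, for every $e\in M$ we find a set $S_e\subseteq e$ with
\begin{equation}\label{Se}
J(e)\subseteq N(S_e)\qquad\text{and}\qquad |N(S_e)\setminus R(e)|\le\max\{2,q_e\}.
\end{equation}
For each $f\in J(e)$ pick a vertex of $e$ owned by $f$, and let $P$ be the set of these $q_e$ vertices. Say that $b$ edges of $J(e)$ contain all of $P$. For each such edge $f$, add a vertex of $e\setminus f$, and let $S_e$ be the resulting set. Then every edge of $J(e)$ splits $S_e$. Since $N(S_e)\subseteq N(e)$, every edge of $N(S_e)\setminus R(e)$ is the owner of a vertex in $S_e$. If $q_e=1$, then $|S_e|=2$, and~\eqref{Se} holds. If $q_e\ge 2$, then the $b$ edges above belong to $R(e)$, so at most $(q_e-b)+b$ vertices of $S_e$ have an owner outside $R(e)$. This proves~\eqref{Se}.

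As $M$ is not feasible, neither is $\{S_e:e\in M\}$. Let $\{S_e:e\in I\}$ be a critical subfamily, let $t=|I|$, and let $U=\bigcup_{e\in I}N(S_e)$. We have $J(e)\subseteq U$ for all $e\in I$, and this gives three inequalities:
\[
st\le\sum_{f\in U}a_f,\qquad \sum_{e\in I}q_e\le t+|U|,\qquad |\{e\in I:q_e=1\}|\le\sum_{f\in U}\lfloor |f|/s\rfloor .
\]
The first follows by summing $\varphi$ over $I\times U$, and the second holds as $F$ is a forest. For the third, note that $J(e)=\{f\}$ implies $\varphi(e,f)\ge s$, while $a_f\le|f|$. Together with Lemma~\ref{crit}(i), \eqref{R} and~\eqref{Se}, they yield
\begin{align*}
c(U)+|U|\le\sum_{e\in I}|N(S_e)|
&\le\sum_{e\in I}\max\{2,q_e\}+\sum_{f\in U}(|f|-a_f)\\
&\le t+|U|+\sum_{f\in U}\big(\lfloor |f|/s\rfloor+|f|\big)-st .
\end{align*}
By~\eqref{arith}, the last sum is at most $\frac{s+1}2c(U)$. Hence $(s-1)t\le\frac{s-1}{2}c(U)$, that is, $2t\le c(U)$. This contradicts Lemma~\ref{crit}(ii). The value of $\kappa(r,s)$ now follows with Proposition~\ref{low}.
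\end{proof}

\section{Extremal Hypergraphs}\label{extremal}

Our second main result is the converse of Proposition~\ref{obs}.

\begin{theorem}\label{brooks}
Let $r\ge 3$. A nice hypergraph with edges of size at most $r$ has a vertex-coloring weighting from $\{1,2,\ldots,r\}$ if and only if it has no $r$-obstruction.
\end{theorem}

Lemma~\ref{crit} will lead us to a problem in which every weight has as many possible values as it has conditions to meet. For graph coloring, this is the setting of the theorem of Borodin~\cite{Bo} and Erd\H{o}s, Rubin and Taylor~\cite{ERT}; see~\cite{KSW,BKP} for extensions. We borrow from there the use of greedy colorings and blocks. The new issue is that a condition may be a linear inequation in three or more variables.

A {\em system} consists of finitely many variables $x$ with finite, possibly empty, lists $A_x$ of reals, and of finitely many {\em conditions} $e$ of the form $L_e\neq b_e$. Here $b_e$ is real, and $L_e=\sum_x\eps_{ex}x$ is a nonzero linear form with $\eps_{ex}\in\{0,1,-1\}$. A condition with exactly two variables is {\em binary}. Let $\Gamma$ be the bipartite incidence graph of variables and conditions, whose vertices we call {\em nodes}, and let $d(x)$ be the degree of $x$ in $\Gamma$. For a set $Y$ of variables, $\Gamma[Y]$ denotes the subgraph induced by $Y$ and the conditions with at least two variables in $Y$.

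Suppose that $\Gamma$ is connected, $|A_x|\ge d(x)$ for all $x$, and $Y\ne\emptyset$. An assignment of values to the variables outside $Y$ is {\em admissible} if it satisfies all conditions avoiding $Y$. We can find one greedily in order of decreasing distance from $Y$, since each variable, when its turn comes, lies in a condition with another unassigned variable. Taking $Y=\{y\}$, we see that
\begin{equation}\label{greedy}
\text{there is a solution if $|A_y|>d(y)$ for some $y$.}
\end{equation}
These two facts hold for any kind of conditions, as long as each forbids at most one value of any of its variables once the others are fixed.

A system is {\em tight} if $\Gamma$ is connected, $|A_x|\ge d(x)$ for all $x$, and there is no solution. By~\eqref{greedy}, then $|A_x|=d(x)$ for all $x$. In a tight system, let $\Gamma[Y]$ be connected, and substitute an admissible assignment for the variables outside $Y$. Each condition with exactly one variable $y$ in $Y$ now forbids one number. We delete this number from $A_y$ and drop the condition. The resulting {\em restriction to $Y$} is a tight system with graph $\Gamma[Y]$. In particular, the numbers forbidden for $y$ were distinct elements of $A_y$.

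We say that $\Gamma$ is a {\em capped clique} with {\em cap} $e$ if $e$ contains all $n\ge 2$ variables, and the other conditions are binary, one for each pair of variables.

\begin{lemma}\label{basic}
The following hold in every tight system.
\begin{enumerate}
\item[(a)] If $\Gamma$ is $2$-connected and $e$ is a binary condition on $x$ and $y$, then the equation $L_e=b_e$ defines a bijection between $A_x$ and $A_y$, and so $d(x)=d(y)$. If there is a second binary condition on $x$ and $y$, then $d(x)$ is even.
\item[(b)] Two variables lie in at most two common conditions. If they lie in two, then their coefficients are equal in one and opposite in the other.
\item[(c)] If $\Gamma$ is a cycle or a capped clique, and every variable is set to the mean of its list, then $L_e=b_e$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), restrict to the set of all variables but $x$. Every value in $A_x$ is admissible, so $e$ maps $A_x$ injectively into $A_y$, and by symmetry this map is a bijection. Moreover, the bijections of two binary conditions on $x$ and $y$ differ at every point. They are monotone, so they would agree at the median if $|A_x|$ were odd.

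For (b), let $x$ and $y$ have at least two common conditions, and restrict to $\{x,y\}$. As we have just seen, the conditions become distinct monotone bijections between the two lists. But only one bijection is increasing, and only one is decreasing.

For binary conditions, (c) follows from (a) by averaging. So let $e$ be a cap with $n\ge3$ variables. After negating and translating variables, we may assume that $L_e$ is the sum of all variables, and that all lists have mean $0$. By (b) and the binary case, the other conditions say $x\ne y$, so by (a) all lists are the same set of $n$ numbers. If we give these $n$ numbers to the $n$ variables, only $e$ can be violated. Thus $b_e=0$.
\end{proof}

\begin{lemma}\label{cap}
If a tight system has a $2$-connected graph $\Gamma$ and a condition $e$ with at least three variables, then $\Gamma$ is a capped clique with cap $e$.
\end{lemma}

\begin{proof}
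Call a set $Y$ of variables {\em good} if $\Gamma[Y]$ is a cycle through $e$ or a capped clique with cap $e$. It suffices to show that the set of all variables is good.

To find a first good set, take a shortest path in $\Gamma-e$ between two variables of $e$, and let $Y$ consist of its variables $y_1,\ldots,y_n$. If $n=2$, then $\Gamma[Y]$ is a cycle by Lemma~\ref{basic}(b). If $n\ge3$, then $e$ meets $Y$ in $\{y_1,y_n\}$, and every other condition of $\Gamma[Y]$ meets $Y$ in two consecutive variables. Apply Lemma~\ref{basic} to a restriction to $Y$. By (b), $y_1$ has degree $2$ or $3$ there. Degree $3$ would require two binary conditions on $y_1$ and $y_2$, contrary to (a). So by (a) all degrees are $2$, and $\Gamma[Y]$ is a cycle.

Now let $Y$ be a good set which misses some variable, and let $n=|Y|$. We will find a larger good set. A variable $w\notin Y$ is {\em attached} at a condition of $\Gamma[Y]$ if it lies in this condition, and it is attached at $y\in Y$ if it lies in a condition whose only variable in $Y$ is $y$. A {\em route} from a node $\alpha$ of $\Gamma[Y]$ is a sequence $w_1,\ldots,w_h$ of variables outside $Y$, such that consecutive ones share a condition, $w_1$ is attached at $\alpha$, and $w_h$ is attached at some other node. As $\Gamma-\alpha$ is connected, there is a route from $\alpha$ whenever some variable is attached at $\alpha$. If $\Gamma[Y]$ is a cycle, then a third variable of $e$ is attached at $e$, and we choose a shortest route from $\alpha=e$. Otherwise, we choose a shortest route over all $\alpha$.

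By minimality, $w_1$ is the only $w_i$ attached at $\alpha$, and $w_h$ is the only one attached at any other node. Further, a condition containing more than one $w_i$ contains just two consecutive ones, and it avoids $Y$. Let $Y'=Y\cup\{w_1,\ldots,w_h\}$. The graph $\Gamma[Y']$ arises from $\Gamma[Y]$ by adding an ear and then nodes with at least two neighbors, so it is $2$-connected. We show that $Y'$ is good. For this, we pass to a restriction to $Y'$, and from now on all degrees and conditions refer to this system. All its conditions outside $\Gamma[Y]$ are binary.

We vary the admissible assignment of $w_1,\ldots,w_h$. Note that $w_1$ is not constant, since we may start with any of its at least two values and continue greedily along the route. The same is true for $w_h$. For $y\in Y$, let $\mu_y$ be the number of conditions outside $\Gamma[Y]$ containing $y$. They all contain the same variable $w(y)$, where $w(y)=w_1$ if $y=\alpha$, and $w(y)=w_h$ otherwise. By Lemma~\ref{basic}(b) we have $\mu_y\le2$, and the sum of the numbers they forbid for $y$ is $\sigma_yw(y)$ plus a constant, where $\sigma_y=\pm1$ if $\mu_y=1$, and $\sigma_y=0$ otherwise. Let $\delta$ be the common degree of the variables in $\Gamma[Y]$. In the restriction to $Y$, the list of $y$ has mean $-\sigma_yw(y)/\delta$ plus a constant. Lemma~\ref{basic}(c) therefore shows that for every condition $f$ of $\Gamma[Y]$,
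\begin{equation}\label{mean}
\sum_{i=1}^h\eps_{fw_i}w_i-\frac1\delta\sum_{y\in Y}\eps_{fy}\sigma_y\,w(y)
\end{equation}
has the same value for all admissible assignments.

\smallskip
{\em Case 1: $\Gamma[Y]$ is a cycle.} Here $\delta=2$ and $\alpha=e$. For a condition $f\ne e$ joining $y$ and $y'$ on the cycle, \eqref{mean} is a multiple of $w_h$. Its coefficient must vanish, so $\sigma_y\equiv\sigma_{y'}\pmod 2$. Thus all $\sigma_y$ have the same parity. They are not all $0$, as otherwise~\eqref{mean} for $f=e$ would make $w_1$ constant. So $\mu_y=1$ and $d(y)=3$ for all $y\in Y$, and by Lemma~\ref{basic}(a) all $w_i$ have degree $3$ as well. If $h\ge2$, then $w_1$ lies in $e$ and in two binary conditions with $w_2$, contrary to Lemma~\ref{basic}(a). Hence $h=1$. Now $w_1$ lies in $e$ and in $n$ binary conditions, so $n=2$ and $w_1$ lies in no further condition. Thus $\Gamma[Y']$ is a capped clique with cap $e$.

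\smallskip
{\em Case 2: $\Gamma[Y]$ is a capped clique with $\delta=n\ge3$.} Suppose first that $h\ge2$. Then no variable is attached at two nodes, so the route is attached only at $\alpha$ and at one other node $\beta$. If one of these is a variable $y$, then $d(y)>n$. As $n\ge 3$, there is a $y'\in Y\setminus\{y\}$ such that neither $y'$ nor the condition belonging to the pair $yy'$ is in $\{\alpha,\beta\}$. This condition is binary and $d(y')=n$, contrary to Lemma~\ref{basic}(a). So $\alpha$ and $\beta$ are conditions, and all $\sigma_y$ are $0$. But then~\eqref{mean} for $f=\alpha$ makes $w_1$ constant, a contradiction.

Hence $h=1$. For $f\ne e$, the second term of~\eqref{mean} contributes at most $2/n<1$ in absolute value to the coefficient of $w_1$, so $\eps_{fw_1}=0$. These conditions are therefore binary, and by Lemma~\ref{basic}(a) all $\mu_y$ have the same value $\mu$. As $w_1$ is attached at a node other than $e$, we have $\mu\ge1$. Using Lemma~\ref{basic}(a) once more, we get
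\[
n+\mu=d(w_1)=n\mu+|\eps_{ew_1}|.
\]
Since $n\ge 3$, this forces $\mu=1$ and $\eps_{ew_1}\neq0$. Again, $\Gamma[Y']$ is a capped clique with cap $e$.
\end{proof}

By Lemmas~\ref{basic}(a) and~\ref{cap}, all variables of a $2$-connected tight system have the same degree. For the lists we are interested in, we can say more. Recall that $T=\binom{r+1}2$.

\begin{lemma}\label{block}
Let $r\ge3$. Consider a $2$-connected tight system in which all lists are $\{1,\ldots,r\}$, and all but at most one of the $b_e$ are multiples of $T$. Up to multiplying conditions by $-1$, it consists either of $r+1$ variables and the conditions $x-y\ne0$ for all pairs, or of $r$ variables, the conditions $x-y\ne0$ for all pairs, and the condition $\sum_x x\ne T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(a), a binary condition is either $x-y\ne0$ or $x+y\ne r+1$. Call the latter {\em twisted}. As $0<r+1<T$, at most one condition is twisted.

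If some condition is not binary, then by Lemma~\ref{cap} we have a capped clique on $r$ variables. By Lemma~\ref{basic}(b), the twisted pairs are those with opposite coefficients in the cap. Their number is $0$ or at least $r-1\ge2$, so it is $0$, and Lemma~\ref{basic}(c) gives the right-hand side of the cap.

Now let all conditions be binary. If $x+y\ne r+1$ is one of them, then the others have a solution by~\eqref{greedy}. Permuting the values $1,\ldots,r$, we may assume that $x+y\le3<r+1$, and we have solved the system, a contradiction. So no condition is twisted. By Lemma~\ref{basic}(b), the conditions form a simple graph, which is connected, $r$-regular and not $r$-colorable. By Brooks' Theorem~\cite{Br}, the only such graph is $K_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{brooks}]
One direction is Proposition~\ref{obs}. For the other, give every edge the list $\{1,\ldots,r\}$, suppose that $E(H)$ is not feasible, and let $M\subseteq E(H)$ be critical. We show that $M$ is an $r$-obstruction.

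By Lemma~\ref{crit}, $M$ is a matching, and every $f\in N(M)$ splits at least $r$ of its edges. So $f$ has size $r$ and meets exactly $r$ edges of $M$, each in one vertex. We regard the edges of $N(M)$ as variables, and each $e\in M$ as the condition that $e$ is not monochromatic. The incidence graph $\Gamma$ is connected as $M$ is critical, and all variables have degree $r$.

We first claim that if $e\in M$ has at least three vertices, then all neighbors of $e$ in one component of $\Gamma-e$ contain the same vertex of $e$; a similar step occurs in~\cite[Section 4.1]{KK}. Suppose that $f$ and $g$ lie in one component and contain distinct vertices $u$ and $u'$ of $e$. Take a third vertex $v\in e$, and replace the condition $e$ by the stronger condition $\rho(u)\ne\rho(v)$. In the new incidence graph, $g$ has degree $r-1$ and lies in the component of $e$. Every other component also contains a variable which has lost its neighbor $e$. By~\eqref{greedy} there is a solution, and this contradiction proves the claim.

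Root the block decomposition of $\Gamma$ at some $e_0\in M$, and call the node of a block closest to $e_0$ its {\em top}. Working upwards from the leaves, we prove for every block $K$:

\smallskip
{\em The variables of $K$ form a brick, and every $e\in M$ in $K$ other than the top is balanced.}
\smallskip

Assume this for all blocks below $K$. Let $Y$ be the set of variables of $K$, and let $z$ be the top of $K$. An edge of $M$ meeting a brick meets at least two of its members, so the variables of a lower block have all their $r$ neighbors in that block. Thus no variable of $K$, except possibly $z$, lies in another block.

Fix an admissible assignment of the variables outside $Y$. If $z$ is a variable, delete from its list the values forbidden by conditions outside $K$. For each $e\in M$ in $K$, choose distinct $u,v\in e$ such that all neighbors of $e$ in $K$ contain $u$ or $v$. If $|e|\ge3$, then by the claim we can take $u$ in all of them, and $v$ is arbitrary. Replace $e$ by the condition $\rho(u)\neq\rho(v)$, which has the form $L_e\ne b_e$ with coefficient $\pm1$ at each neighbor of $e$ in $K$. We obtain a system with graph $K$. It is tight, since a solution would show that $M$ is feasible.

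Let $e\ne z$ be a condition of $K$. By Lemma~\ref{force}, the bricks with top $e$ are neutral at $e$. Their contributions to $\rho(u)-\rho(v)$ are thus the same as for the constant weight $\frac{r+1}2$, and each of them is $0$ or $\pm T$. These contributions add up to $-b_e$, so $b_e$ is a multiple of $T$.

Suppose that $K$ has just two nodes. Its variable has degree $r$ in $\Gamma$, so it is the top. Its condition then forbids only a multiple of $T$, which is not in $\{1,\ldots,r\}$, contrary to tightness. So $K$ is $2$-connected, and all its variables have the same degree in $K$. One of them is not the top, so this degree is $r$, all lists are $\{1,\ldots,r\}$, and Lemma~\ref{block} applies. The two variables of a condition $x-y\ne0$ contain different vertices of the corresponding edge, which therefore has size $2$ and is a link. The variables of a condition $\sum_x x\neq T$ contain a common vertex. Thus $Y$ is a brick.

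Moreover, all conditions listed in Lemma~\ref{block} satisfy $L_e=b_e$ when the variables equal $\frac{r+1}2$. For $e\ne z$, this means that $\rho(u)=\rho(v)$ when all edges of $H$ have the weight $\frac{r+1}2$, so $u$ and $v$ have the same degree. As $v$ was arbitrary for $|e|\ge3$, the edge $e$ is balanced. This completes the induction.

In particular, no variable is a cut node. So the bricks partition $N(M)$, and they form a tree together with $M$. Finally, take a weighting which works for $M\setminus\{e_0\}$. It makes $e_0$ monochromatic, so $e_0$ is balanced by Lemma~\ref{force} and~\eqref{neutral}. Hence $M$ is an $r$-obstruction.
\end{proof}

The uniqueness suggested in~\cite{KKP} does hold among hypergraphs with the same maximum degree as $H_r$.

\begin{corollary}
Let $r\ge3$, and let $H\ne H_r$ be a connected nice hypergraph with maximum degree $2$ and edges of size at most $r$. Then $H$ has a vertex-coloring weighting from $\{1,\ldots,r\}$.
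\end{corollary}

\begin{proof}
A hub has degree at least $r+1$, and the vertices of a common link of two bricks have degree at least $3$. So an $r$-obstruction in $H$ has a single brick, of size $r+1$. With its links it forms a copy of $H_r$, which is $2$-regular and therefore all of $H$.
\end{proof}

\section{Conclusion and Open Questions}

Theorem~\ref{brooks} provides a short certificate whenever $r$ weights fail, for every $r\ge3$. No such result should be expected for $r=2$, since Dudek and Wajc~\cite{DW} showed that it is NP-complete to decide if a graph has a vertex-coloring weighting from $\{1,2\}$.

Lemmas~\ref{basic} and~\ref{cap} hold for arbitrary real lists, but the way in which the blocks fit together depends on the arithmetic of $\{1,\ldots,r\}$.

\begin{question}
For $r\ge 3$, which nice hypergraphs with edges of size at most $r$ have a vertex-coloring weighting from all lists of $r$ positive reals?
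\end{question}

Positivity enters the proof of Theorem~\ref{main} only to give every vertex an owner, but it cannot be dropped. For $r$-uniform hypergraphs with $r\ge3$ and arbitrary real lists, the optimal list size is shown in~\cite{KK} to lie between $\Omega(r^{1/4})$ and $r$.

\begin{question}
What is the analogue of $\kappa(r,s)$ for arbitrary real lists?
\end{question}

\begin{thebibliography}{99}

\bibitem{A} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

\bibitem{ABG} M. Anholcer, B. Bosek, G. Gutowski, M. Laso\'n, J. Przyby{\l}o, O. Serra, M. Tuczy\'nski, L. Vena and M. Zaj\c{a}c, \emph{Alon--Tarsi for hypergraphs}, Electron. J. Combin. \textbf{33} (2026), P3.74.

\bibitem{BDFH} P. Bennett, A. Dudek, A. Frieze and L. Helenius, \emph{Weak and strong versions of the 1-2-3 conjecture for uniform hypergraphs}, Electron. J. Combin. \textbf{23} (2016), P2.46.

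\bibitem{BKP} A. Bernshteyn, A. Kostochka and S. Pron, \emph{On DP-coloring of graphs and multigraphs}, Sib. Math. J. \textbf{58} (2017), 28--36.

\bibitem{Bo} O. V. Borodin, \emph{Criterion of chromaticity of a degree prescription} (in Russian), Abstracts of the IV All-Union Conference on Theoretical Cybernetics, Novosibirsk, 1977, 127--128.

\bibitem{Br} R. L. Brooks, \emph{On colouring the nodes of a network}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 194--197.

\bibitem{DW} A. Dudek and D. Wajc, \emph{On the complexity of vertex-coloring edge-weightings}, Discrete Math. Theor. Comput. Sci. \textbf{13} (2011), 45--50.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, \emph{Choosability in graphs}, Congr. Numer. \textbf{26} (1980), 125--157.

\bibitem{KKP} M. Kalkowski, M. Karo\'nski and F. Pfender, \emph{The 1-2-3-conjecture for hypergraphs}, J. Graph Theory \textbf{85} (2017), 706--715; arXiv:1308.0611.

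\bibitem{KLT} M. Karo\'nski, T. {\L}uczak and A. Thomason, \emph{Edge weights and vertex colours}, J. Combin. Theory Ser. B \textbf{91} (2004), 151--157.

\bibitem{Ke} R. Keusch, \emph{A solution to the 1-2-3 conjecture}, J. Combin. Theory Ser. B \textbf{166} (2024), 183--202.

\bibitem{KSW} A. V. Kostochka, M. Stiebitz and B. Wirth, \emph{The colour theorems of Brooks and Gallai extended}, Discrete Math. \textbf{162} (1996), 299--303.

\bibitem{KK} A. Koutsoutis and J. Koutsoutis, \emph{Weak and strong edge weightings of hypergraphs and the list 1-2-3 conjecture via Saxton's permanent conjecture}, arXiv:2612.32632 (2026).

\bibitem{LST} J. K. Lenstra, D. B. Shmoys and \'E. Tardos, \emph{Approximation algorithms for scheduling unrelated parallel machines}, Math. Programming \textbf{46} (1990), 259--271.

\bibitem{LR} N. Linial and J. Radhakrishnan, \emph{Essential covers of the cube by hyperplanes}, J. Combin. Theory Ser. A \textbf{109} (2005), 331--338.

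\bibitem{S} D. Saxton, \emph{Essential positive covers of the cube}, J. Combin. Theory Ser. A \textbf{120} (2013), 971--975.

\bibitem{WY} H. Wu and N. Yang, \emph{Proof of the weighted permanent conjecture}, arXiv:2612.29378 (2026).

\end{thebibliography}

\end{document}
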